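# The second variation of Perelman's entropy on complete shrinkers, and stability of the blowdown soliton in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao and Zhu proved the second variation formula for Perelman's $\nu$-entropy on compact Ricci shrinkers and asked about the noncompact case. We find the second-order expansion of $\nu$ at every complete non-flat shrinker, with no curvature assumption. The Cao–Zhu formula holds if the shrinker does not split off a line. Otherwise it fails, and the second-order term is an infimum over translations that is not a quadratic form. We then prove that the Feldman–Ilmanen–Knopf shrinker on the blow-up of $\mathbb C^{d+1}$ is strictly linearly stable for every $d\ge2$. The case $d=1$ is due to Naff and Ozuch.

## 1. Introduction

A *shrinker* is a complete connected $(M^n,g,f)$ with $Rc+\nabla^2f=g/2$. We normalize $dm=(4\pi)^{-n/2}e^{-f}dV$ to have mass one. The spaces $L^2_f$ and $H^1_f$ refer to this measure. Put
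$$\Delta_f=\Delta-\nabla_{\nabla f},\qquad \operatorname{div}_f=e^f\operatorname{div}(e^{-f}\,\cdot),\qquad L=\Delta_f+2Rm,$$
where $Rm(g)=Rc$. For a complete metric $g'$, Perelman's entropy is
$$\nu(g')=\inf\Big\{\int\big[\tau(4|\nabla w|_{g'}^2+R_{g'}w^2)-w^2\log w^2\big]dV_{g'}-\tfrac n2\log4\pi\tau-n\Big\}.$$
The infimum is over $\tau>0$ and compactly supported Lipschitz $w\ge0$ with $\int w^2dV_{g'}=1$.

### Previous results

For compact $M$, Cao and Zhu [CZ1], completing work of Cao, Hamilton and Ilmanen [CHI], proved that the second variation of $\nu$ is $\int\langle\hat Nh,h\rangle dm$. Here
$$\hat Nh=\tfrac12Lh+\operatorname{div}_f^\dagger\operatorname{div}_fh+\tfrac12\nabla^2v_h-\frac{\int\langle Rc,h\rangle dm}{\int R\,dm}Rc,\qquad (\Delta_f+\tfrac12)v_h=\operatorname{div}_f\operatorname{div}_fh. \tag{1.1}$$
A compact shrinker is linearly stable if and only if $L\le0$ on $\ker\operatorname{div}_f\cap Rc^\perp$ ([CZ2]; see also [Kr], [MR]).

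On a noncompact shrinker, $(f,\tau=1)$ attains $\nu(g)$, by Carrillo–Ni [CN] and Li–Wang [LW]. Near asymptotically conical shrinkers, Li–Yan–Zhang [LYZ] prove uniqueness and regular dependence of the minimizer at a fixed scale. Naff and Ozuch [NO1, NO2] use (1.1) to define linear stability of noncompact shrinkers. In [NO1] they prove that the blowdown soliton of [FIK] is strictly linearly stable in real dimension four, and that gauged perturbations do not increase its entropy.

Test functions show that (1.1) bounds the second-order behaviour of $\nu$ from above. A lower bound must control almost-minimizers at all scales and all locations. To my knowledge, this has not been done on general complete shrinkers, and the stability of the blowdown soliton was not known in higher dimensions.

### New results

Let $(M,g,f)$ be non-flat, so that $R>0$ [Ch, PRS]. For a smooth symmetric 2-tensor $h$, set
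$$\|h\|=\sup_M\Big(|h|+\frac{|\nabla h|}{\sqrt R}+\frac{|\nabla^2h|+|h||Rc|}{R}\Big).$$
This is finite for every compactly supported $h$. On compact shrinkers and on cylinders it is equivalent to the $C^2$ norm. For $\|h\|<\infty$ define
$$Q(h)=\int\Big(\nabla_kh_{ij}\nabla_ih_{jk}-\tfrac12|\nabla h|^2+\tfrac12|h|^2-\tfrac12\langle\operatorname{div}_fh,\nabla v_h\rangle\Big)dm-\frac{\big(\int\langle Rc,h\rangle dm\big)^2}{\int R\,dm}. \tag{1.2}$$
Here $v_h\in H^1_f$ is a weak solution of the equation in (1.1); see §2. If $h$ has compact support, or if the curvature is bounded, commuting derivatives gives
$$\int(\nabla_kh_{ij}\nabla_ih_{jk}+\tfrac12|h|^2)\,dm=\int(|\operatorname{div}_fh|^2+Rm(h,h))\,dm.$$
So $Q$ is the Cao–Zhu form, written without the full curvature tensor.

Write $M=M'\times\mathbb R^k$ isometrically with $k\ge0$ maximal. Let $T_a$ denote translation by $a\in\mathbb R^k$.

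**Theorem 1.** *On every non-flat shrinker,*
$$\nu(g+h)=\nu(g)+\tfrac12\inf_{a\in\mathbb R^k}Q(T_a^*h)+o(\|h\|^2)\qquad\text{as }\|h\|\to0.$$
*If $k=0$, the second variation is therefore the Cao–Zhu form $Q$. If $k\ge1$, the second-order term is not a quadratic form, even on compactly supported tensors.*

The proof rests on quantitative uniqueness of the minimizer at all scales (Proposition 3.2).

**Theorem 2.** *Let $(M,g,f)$ be the Feldman–Ilmanen–Knopf shrinker on the blow-up of $\mathbb C^{d+1}$ at the origin, with $d\ge2$.*

1. *Every $L^2_f$ eigentensor of $L$ with nonnegative eigenvalue is a Lie derivative of $g$ plus a multiple of $Rc$.*
2. *There is $\delta>0$ such that $Q(h)\le-\delta\|h_0\|_{L^2_f}^2$ for all $h\in H^1_f$. Here $h_0$ is the orthogonal projection of $h$ onto $\ker\operatorname{div}_f\cap Rc^\perp$.*
3. *Consequently $\nu(g+h)\le\nu(g)-\frac\delta2\|h_0\|^2_{L^2_f}+o(\|h\|^2)$.*

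No symmetry or Kähler condition is imposed on $h$. On this soliton, $\|h\|$ is equivalent to the scale-invariant $C^2$ norm of the conical end. We do not treat the shrinkers of [FIK] on $\mathcal O(-p)$ with $p\ge2$.

## 2. The functional

We use the following standard facts.

- The function $F:=R+|\nabla f|^2$ equals $f-\nu_0$ for a constant $\nu_0$, and $\Delta_fF=\frac n2-F$. It grows like a quarter of the squared distance, and volume growth is at most Euclidean [CaZ]. So all powers of $F$ are $m$-integrable.
- We have $\nu(g)=\nu_0$. For $n\ge3$, $\|w\|^2_{L^{2n/(n-2)}}\le CJ(w)$, where $J(w)=\int(4|\nabla w|^2+Rw^2)dV$ [LW, Theorem 1.1]. For $n=2$, non-flat shrinkers are compact.
- The operator $-\Delta_f$ on functions has discrete spectrum, and its nonzero eigenvalues are at least $\frac12$. The $\frac12$-eigenspace consists of the linear functions on $\mathbb R^k$, with the origin chosen so that $f=f_{M'}+|x|^2/4$ [ChZ].

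Linear functions have zero Hessian, so their gradients are orthogonal to $\operatorname{div}_fh$. Hence $v_h$ exists and $Q$ does not depend on its choice. We may take $\|v_h\|_{H^1_f}\le C\|\operatorname{div}_fh\|_{L^2_f}$.

Let $\mathcal H$ be the completion of $C_c^\infty(M)$ under $\|w\|_{\mathcal H}^2=J(w)+\int w^2dV$. It embeds in $L^{2+\alpha}(dV)$ for some $\alpha>0$.

Put $w_0=(4\pi)^{-n/4}e^{-f/2}$ and $w_a=T_a^*w_0$. Then $\log w_0^2=-F-C_0$, where $C_0=\nu_0+\frac n2\log4\pi$. Also $(-4\Delta+R)w_0=(n-F)w_0$, so
$$J(uw_0)=\int\big(4|\nabla u|^2+(n-F)u^2\big)dm. \tag{2.1}$$
In particular $J(w_0)=n/2$, and $u\mapsto uw_0$ is bounded from $H^1_f$ to $\mathcal H$. Since $J\ge0$, every tensor $T\in H^1_f$ satisfies
$$\int F|T|^2dm\le\int(4|\nabla T|^2+n|T|^2)\,dm. \tag{2.2}$$

For $\|h\|$ small, write $dV_{g+h}=e^\ell dV$, and write test functions for $g+h$ as $we^{-\ell/2}$ with $\int w^2dV=1$. The functional defining $\nu(g+h)$ becomes
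$$W_h(w,\tau)=\tau J_h(w)+\int(\ell w^2-w^2\log w^2)dV-\tfrac n2\log4\pi\tau-n,$$
$$J_h(w)=\int\big(4|dw-\tfrac w2d\ell|^2_{g+h}+R_{g+h}w^2\big)dV.$$
The function $R_{g+h}$ equals $(g+h)^{ij}R_{ij}$ plus terms linear in $\nabla^2h$ or quadratic in $\nabla h$, with coefficients analytic in $h$. The definition of $\|h\|$ therefore gives $|J_h-J|\le C\|h\|J$. Hence
$$W_h(w,\tau)\ge W_0\big(w,(1-C\|h\|)\tau\big)-C'\|h\|. \tag{2.3}$$
For the same reason,
$$W_{sh}=W_0+sW_h^1+s^2W^2_h+O(s^3), \tag{2.4}$$
uniformly for $\|h\|\le1$ and $(w,\tau)$ in bounded subsets of $\mathcal H\times\mathbb R_+$. Each $W^i_h$ is affine in $\tau$ and a bounded quadratic form in $w$, with bounds uniform in $h$.

## 3. Quantitative uniqueness of the minimizer

For $\varphi\in H^1_f$ with mean zero and $\eta\in\mathbb R$, define
$$B(\varphi,\eta)=\int(4|\nabla\varphi|^2-2\varphi^2-2\eta F\varphi)\,dm+\tfrac n4\eta^2.$$
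Set $B=+\infty$ if $\varphi\notin H^1_f$. The function $F-\frac n2$ has eigenvalue $1$ and squared norm $\frac n2-\int R\,dm$. Substituting $\varphi=\chi+\frac\eta2(F-\frac n2)$ gives
$$B=\int(4|\nabla\chi|^2-2\chi^2)\,dm+\frac{\eta^2}2\int R\,dm. \tag{3.1}$$
So $B\ge0$, with equality exactly when $\eta=0$ and $\varphi$ is linear.

**Lemma 3.1.** *Let $w_j=w_0+\varepsilon_j\psi_j\ge0$ have unit $L^2$ norm, and let $\tau_j=1+\varepsilon_j\eta_j$, where $\varepsilon_j\downarrow0$. Suppose that $\psi_j\rightharpoonup\psi=\varphi w_0$ in $\mathcal H$, that $\eta_j\to\eta$, and that $\|\psi_j\|_{\mathcal H}$ converges. Then $\int\varphi\,dm=0$ and*
$$\liminf\varepsilon_j^{-2}\big(W_0(w_j,\tau_j)-\nu_0\big)\ge B(\varphi,\eta)+\lim\|\psi_j\|_{\mathcal H}^2-\|\psi\|_{\mathcal H}^2 .$$

*Proof.* Write $w=w_0+y$. The constraint reads $2\int w_0y\,dV=-\int y^2dV$, which gives $\int\varphi\,dm=0$. Taylor's formula for $w^2\log w^2$, the equation for $w_0$ and the constraint give the exact identity
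$$W_0(w,\tau)-\nu_0=\tau J(y)-\int Uy^2dV+2(\tau-1)\int(n-F)w_0y\,dV+\tfrac n2(\tau-1-\log\tau), \tag{3.2}$$
where
$$U=n+2+C_0+2\int_0^1(1-t)\log(w_0+ty)^2\,dt.$$
We have $U\le C+2\log(w_0+|y|)$, and $w_0\to0$ at infinity. So there is a compact set $K$, independent of $y$, with
$$U+1\le C\mathbf 1_K+C|y|^\alpha .$$

Pass to a subsequence realizing the lower limit, along which $\psi_j\to\psi$ almost everywhere and in $L^2(K)$. Then $U_j\to n+2-F$ almost everywhere, and
$$\int|y_j|^\alpha\psi_j^2dV=\varepsilon_j^\alpha\int|\psi_j|^{2+\alpha}dV\to0.$$
Fatou's lemma, applied to $(C\mathbf 1_K+C|y_j|^\alpha-U_j-1)\psi_j^2$, gives
$$\liminf\Big(-\int(U_j+1)\psi_j^2dV\Big)\ge\int(F-n-3)\psi^2dV.$$
If the right side is infinite, we are done. Otherwise $\varphi\in H^1_f$, because $|\nabla f|^2\le F$. By (2.1), the right side then equals $\int(4|\nabla\varphi|^2-2\varphi^2)dm-\|\psi\|_{\mathcal H}^2$. Insert this into (3.2). ∎

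Define $D(w,\tau)\ge 0$ by $D(w,\tau)^2=\inf_a\|w-w_a\|_{\mathcal H}^2+(\tau-1)^2$.

**Proposition 3.2.** *On every non-flat shrinker there is $c_0>0$ such that all admissible pairs $(w,\tau)$ satisfy*
$$W_0(w,\tau)-\nu(g)\ge c_0\min\{1,D(w,\tau)^2\}.$$

The local step follows the method of Bianchi–Egnell [BiE]. Passing from a local to a global estimate by a flow is an idea used in [DEFFL].

*Proof.* **Local estimate.** We first show that $W_0-\nu_0\ge c_1D^2$ whenever $D\le\varepsilon_0$, for some $c_1,\varepsilon_0>0$ and all nonnegative normalized $w\in\mathcal H$.

Suppose not. Then there are pairs with $D_j\to0$ and $W_0-\nu_0\le o(D_j^2)$. Since $w_a\rightharpoonup0$ as $|a|\to\infty$, the infimum defining $D_j$ is attained for large $j$. After translating, it is attained at $a=0$.

Take $\varepsilon_j=D_j$ in Lemma 3.1. Then $\|\psi_j\|_{\mathcal H}^2+\eta_j^2=1$, and $\psi_j$ is $\mathcal H$-orthogonal to each $x_iw_0$. Along a subsequence,
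$$0\ge B(\varphi,\eta)+\big(1-\eta^2-\|\psi\|_{\mathcal H}^2\big).$$
Both terms are nonnegative, so both vanish. From $B=0$ we get $\eta=0$ and $\varphi$ linear. Orthogonality then gives $\psi=0$, so the second term equals $1$. This is a contradiction.

**A monotone flow.** By cutoff and mollification, it suffices to prove the proposition for $w=\sqrt\varrho\,w_0$, where $\varrho>0$ is smooth and constant outside a compact set. Let $\varrho_t=e^{t\Delta_f}\varrho$ and $w(t)=\sqrt{\varrho_t}\,w_0$.

The function $\varrho_t$ stays between two positive constants. By the Bakry–Émery gradient estimate [BE], $\nabla\varrho_t$, $\Delta_f\varrho_t$ and $\nabla\Delta_f\varrho_t$ are bounded. Bochner's formula gives $\nabla^2\varrho_t\in L^2_f$. These bounds justify the integrations by parts below, using Lipschitz cutoffs. Moreover $\varrho_t$ is continuous in $H^1_f$ and tends to $1$ there. So $w(t)$ is continuous in $\mathcal H$ and tends to $w_0$.

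Put
$$E=\int\varrho_t\log\varrho_t\,dm,\qquad I=\int\frac{|\nabla\varrho_t|^2}{\varrho_t}dm,\qquad A=\int F\varrho_t\,dm.$$
By (2.1), $J:=J(w(t))=I+n-A$. We have
$$E'=-I,\qquad A'=\tfrac n2-A,\qquad I'=-I-2\int\varrho_t|\nabla^2\log\varrho_t|^2dm.$$
For the unweighted Laplacian,
$$\int\varrho_t\Delta\log\varrho_t\,dm=-I+A-\tfrac n2=\tfrac n2-J.$$
Cauchy–Schwarz now gives
$$J'\le-(J-\tfrac n2)-\tfrac2n(J-\tfrac n2)^2=-\tfrac2nJ(J-\tfrac n2).$$
The optimal scale for $w(t)$ is $\tau(t)=n/(2J)$. At this scale,
$$W_0-\nu_0=A-\tfrac n2-E+\tfrac n2\log\tfrac{2J}n.$$
The derivative of this expression is $J-\frac n2+\frac n2J'/J\le0$. This is a form of Perelman's monotonicity; compare also [Vi].

**Conclusion.** Starting from $(w,\tau)$, first move $\tau$ monotonically to $\tau(0)$, and then follow $(w(t),\tau(t))$. Along this continuous path $W_0$ does not increase, and $D\to0$. If initially $D>\varepsilon_0$, the path meets $\{D=\varepsilon_0\}$. The local estimate at that point gives $W_0(w,\tau)-\nu_0\ge c_1\varepsilon_0^2$. ∎

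## 4. Proof of Theorem 1

**The coefficients in (2.4).** First let $h$ have compact support. Fixing $w=uw_0$ fixes the measure $u^2dm$. For smooth $u>0$, Perelman's first variation formula [CZ1, Lemma 2.1] therefore reads
$$W^1_h(uw_0,\tau)=-\int\big\langle h,\ \tau(Rc+\nabla^2f-2\nabla^2\log u)-\tfrac12g\big\rangle u^2dm.$$
So $W^1_h(w_0,1)=0$. The differential of $W_h^1$ at $(w_0,1)$, in the direction $(\varphi w_0,\eta)$, is
$$\Lambda_h(\varphi,\eta)=-2\int\langle\operatorname{div}_fh,\nabla\varphi\rangle dm-\frac\eta2\int\operatorname{tr}h\,dm. \tag{4.1}$$
With the measure fixed, the variation of $Rc+\nabla^2f$ is $e^f\nabla_k(e^{-f}\delta\Gamma^k_{ij})$, where $\delta\Gamma^k_{ij}=\frac12(\nabla_ih_{jk}+\nabla_jh_{ik}-\nabla_kh_{ij})$. Differentiating the first variation and integrating by parts gives
$$2W^2_h(w_0,1)=\int\big(\nabla_kh_{ij}\nabla_ih_{jk}-\tfrac12|\nabla h|^2+\tfrac12|h|^2\big)dm. \tag{4.2}$$

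The identities $W^1_h(w_0,1)=0$, (4.1) and (4.2) extend to all $h$ with $\|h\|<\infty$. To see this, multiply $h$ by cutoffs $\beta(F/N)$ and let $N\to\infty$. Since $R\le F$, $|\nabla f|^2\le F$ and $|h||\nabla^2f|\le C(1+F)$, all coefficients are bounded by a fixed power of $1+F$. So dominated convergence applies.

In the variables of (3.1),
$$\Lambda_h=-2\int\langle\operatorname{div}_fh,\nabla\chi\rangle dm-\eta\int\langle Rc,h\rangle dm.$$
Hence $B+\Lambda_h$ is minimized at $\chi=v_h/4$ and $\eta=\int\langle Rc,h\rangle dm/\int R\,dm$. Comparing with (1.2), we get
$$\tfrac12Q(h)=W^2_h(w_0,1)+\min(B+\Lambda_h). \tag{4.3}$$

**Compactness in $h$.** A sequence with $\|h_j\|\le1$ has a subsequence converging in $C^1_{\rm loc}$ to some $h_\infty$. The expressions (1.2), (4.1) and (4.2) make sense for $h_\infty$. By dominated convergence, $Q(h_j)$ and $W^2_{h_j}(w_0,1)$ converge to their values at $h_\infty$. For $\psi=\varphi w_0$ we have $w_0^2\nabla\varphi=w_0(\nabla\psi+\frac12\psi\nabla f)$. It follows in the same way that $\Lambda_{h_j}\to\Lambda_{h_\infty}$ in the dual norm of $\mathcal H\times\mathbb R$.

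Put $q(h)=\inf_aQ(T_a^*h)$. Let $s_j\downarrow0$ and $\|h_j\|=1$. We must show that
$$s_j^{-2}\big(\nu(g+s_jh_j)-\nu_0\big)-\tfrac12q(h_j)\to0.$$
In proving each of the two inequalities we may pass to subsequences. We may also translate each $h_j$, since this changes neither the norm, nor $\nu$, nor $q$.

**Upper bound.** Translate so that $Q(h_j)-q(h_j)\to0$, and assume $h_j\to h_\infty$. Let $\varphi$ be smooth, of mean zero, and constant outside a compact set. Test with $\tau=1+s_j\eta$ and the normalization of $(1+s_j\varphi)w_0$. This is legitimate by a cutoff argument.

For these test functions, $U\to n+2-F$ uniformly in (3.2). With (2.4) this gives
$$\limsup s_j^{-2}\big(\nu(g+s_jh_j)-\nu_0\big)\le(B+\Lambda_{h_\infty})(\varphi,\eta)+W^2_{h_\infty}(w_0,1).$$
Such $\varphi$ are dense among the mean-zero functions in $H^1_f$. By (4.3), the left side is at most $\frac12Q(h_\infty)=\frac12\lim q(h_j)$.

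**Lower bound.** By (2.3), $\nu(g+s_jh_j)$ is finite. Choose admissible $(w_j,\tau_j)$ within $s_j^3$ of the infimum. Comparison with $(w_0,1)$ gives
$$W_{s_jh_j}(w_j,\tau_j)\le\nu_0+Cs_j^2.$$
So (2.3) and Proposition 3.2 imply $D_j:=D(w_j,\tau_j)\to0$.

Translate $w_j$ and $h_j$ together so that $D_j$ is attained at $a=0$. By (2.4), Proposition 3.2 and $W^1_{h_j}(w_0,1)=0$,
$$Cs_j^2\ge c_0D_j^2-Cs_jD_j-Cs_j^2.$$
Hence $D_j\le Cs_j$. Write $w_j=w_0+s_j\psi_j$ and $\tau_j=1+s_j\eta_j$. Pass to limits $\psi_j\rightharpoonup\varphi w_0$, $\eta_j\to\eta$ and $h_j\to h_\infty$. Lemma 3.1, (2.4) and (4.3) give
$$\liminf s_j^{-2}\big(\nu(g+s_jh_j)-\nu_0\big)\ge(B+\Lambda_{h_\infty})(\varphi,\eta)+W^2_{h_\infty}(w_0,1)\ge\tfrac12Q(h_\infty)\ge\tfrac12\limsup q(h_j).$$
This proves the expansion.

**The case $k\ge1$.** There is a compactly supported $h$ with $Q(h)<0$. Take $h=\cos(Ny)S$, where $y$ is a local coordinate and $S\ne0$ is compactly supported in the chart, with $S(\nabla y,\cdot)=0$. Then (4.2) tends to $-\infty$ as $N\to\infty$, while $\min(B+\Lambda_h)\le0$.

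For this $h$, we have $T_a^*h\to0$ locally as $|a|\to\infty$. For any $a$ and $b$, one of $|a|$ and $|a+b|$ is at least $|b|/2$. Dominated convergence therefore gives $q(h\pm T_b^*h)\to q(h)<0$ as $|b|\to\infty$. If $q$ were quadratic, the parallelogram law would give $q(h+T_b^*h)+q(h-T_b^*h)=4q(h)$ for all $b$. This is a contradiction. ∎

## 5. The blowdown soliton

From now on $M$ is the blow-up of $\mathbb C^{d+1}$, with $d\ge2$, and auxiliary letters are used afresh. We rescale so that $Rc+\nabla^2f=g$, which does not affect the assertions of Theorem 2. Integrals and adjoints are taken with respect to $e^{-f}dV$, and tensors are complexified.

### The metric

The metric of [FIK] is $i\partial\bar\partial\Phi(\log|\zeta|^2)$. Put $r=\Phi'\in[d,\infty)$ and $\Phi''=P(r)$. Then $f=cr+\text{const}$ with $c>0$, and
$$P'+\frac drP-cP=d+1-r,\qquad P(d)=0, \tag{5.1}$$
where $P$ has linear growth. Thus $P'(d)=1$ and
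$$P=\frac rc-\sum_{i=0}^da_ir^{-i},\qquad a_i=\frac{(d+1)(c-1)\,d!}{(d-i)!\,c^{i+2}}.$$
The weighted measure is $r^de^{-cr}dr$ times a fixed measure on the sphere. Put
$$u=\frac Pr,\quad\sigma=ru',\quad b=\frac{1-u}r,\quad\rho=1-cu,\quad z=cP'-1,\quad\mu=\frac z\rho.$$

Let $Z=\sum\zeta_i\partial_{\zeta_i}=\sqrt P\,e_0$. Complete $e_0$ to a unitary frame by vectors $e_a$, $1\le a\le d$. We call $e_0$ *vertical* and the $e_a$ *horizontal*. Then $\nabla_0Z=P'e_0$ and $\nabla_aZ=ue_a$. Up to the Kähler symmetries, the nonzero curvature components of such a Calabi metric are
$$R_{0\bar00\bar0}=-P'',\qquad R_{0\bar0a\bar a}=-u',\qquad R_{i\bar jk\bar l}=b(\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj})\quad(i,j,k,l\ge1). \tag{5.2}$$
The Ricci eigenvalues are
$$(d+1)b-u'=\rho\ \ \text{(horizontal)},\qquad-P''-du'=-z\ \ \text{(vertical)}. \tag{5.3}$$

**Lemma 5.1.** *We have $\frac32<c<2$, $P''<0$, $u'>0$, $b>0$ and $\sigma+u=P'\le1$. The function $\mu$ is decreasing, $0<\mu<1$, and*
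$$r\mu'=cr\mu-(1+\mu)(d-\mu). \tag{5.4}$$

*Proof.* The condition $P(d)=0$ forces $c>1$, so all $a_i>0$. This gives $P''<0$, $u'>0$ and $u<1/c$, hence $b>0$ and $P'\le1$. By (5.3), $P''(d)=c-2$, so $c<2$.

Put $p_i=d!/((d-i)!\,d^i)$. Summation by parts turns $P(d)=0$ into
$$\sum_{i=1}^di\,p_i\,c^{-i-1}=\frac d{d+1}.$$
The left side decreases in $c$. At $c=\frac32$, its terms with $i\le3$ sum to $\frac49+\frac{32}{27}(1-\frac1d)^2$. This equals $\frac{20}{27}$ for $d=2$ and $\frac{236}{243}$ for $d=3$, and it exceeds $1$ for $d\ge4$. In each case it exceeds $d/(d+1)$, so $c>\frac32$.

Next, $\mu=\sum ia_ir^{-i}/\sum a_ir^{-i}$ is a weighted mean of $i$, and $-r\mu'$ is the corresponding variance. So $0<\mu\le\mu(d)=c-1<1$.

Finally, $c\sigma=\rho+z$. Hence $r\rho'=-(1+\mu)\rho$, and by (5.3), $rz'=crz-d(1+\mu)\rho$. These two equations give (5.4). ∎

### Weitzenböck formulas

The formulas below are weighted versions of those of Koiso [Ko]; compare [HM, NO2, LT].

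A tensor $T$ has *weight* $j\in\mathbb Z$ if $\mathcal L_{Z-\bar Z}T=jT$. Count each slot in $T^{1,0}\cong\Omega^{0,1}$ as $+1$ and each slot in $\Omega^{1,0}$ as $-1$. Let $N$ be the total. Write $\nabla=\nabla'+\nabla''$ for the decomposition by type. Then
$$\nabla'^*\nabla'-\nabla''^*\nabla''=\sum_i[\nabla_i,\nabla_{\bar i}]+c\nabla_{Z-\bar Z}=cj+N. \tag{5.5}$$
The last equality holds because each slot contributes $\pm(Rc+\nabla^2f)=\pm1$.

Let $\Box=\bar\partial\bar\partial^*+\bar\partial^*\bar\partial$ act on $(0,q)$-forms with values in $\mathbb C$, $T^{1,0}$ or $\Omega^{1,0}$. The Bochner–Kodaira formula is
$$\Box=\nabla''^*\nabla''+q+\mathcal K. \tag{5.6}$$
For scalar forms $\mathcal K=0$. For $q=1$, in the other two cases,
$$(\mathcal K\xi)^k_{\bar l}=R_{i\bar lp\bar k}\,\xi^p_{\bar i},\qquad(\mathcal K\xi)_{p\bar l}=-R_{i\bar lp\bar k}\,\xi_{k\bar i}.$$
For $q=2$, one sums these actions over the two form slots.

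Regard symmetric tensors of type $(0,2)$ as $T^{1,0}$-valued $(0,1)$-forms. Regard those of type $(1,1)$ as $\Omega^{1,0}$-valued $(0,1)$-forms. In both cases $\mathcal K=-Rm$. So (5.5) and (5.6) give, in weight $j$,
$$-L=2\Box+cj\ \text{ on type }(0,2),\qquad-L=2\Box+cj-2\ \text{ on type }(1,1). \tag{5.7}$$
The same two right-hand sides equal $-(\Delta_f+1)$ on $(1,0)$-vector fields and on $(1,0)$-forms, respectively. On functions, $-\Delta_f=2\Box+cj$.

We also use the following local soliton identities [CM, MR, CZ2]:
$$L(\mathcal L_Yg)=\mathcal L_{(\Delta_f+1)Y}g,\quad\operatorname{div}_fLh=(\Delta_f+1)\operatorname{div}_fh,\quad\operatorname{div}_f\Delta_fY=(\Delta_f+1)\operatorname{div}_fY,\quad L\,Rc=2Rc. \tag{5.8}$$

The curvature is bounded, and $H^1_f\subset L^2_f$ is compact by (2.2). So $L$ has discrete spectrum, and its eigentensors span a dense subspace of $H^1_f$. By a cutoff argument, $L^2_f$ eigensections of $L$, of $\Delta_f$, or of $\Box$ in a fixed weight lie in $H^1_f$. By (2.2), the operators $\bar\partial$, $\bar\partial^*$ and $\operatorname{div}_f$ map them into $L^2_f$.

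### A radial Hardy inequality

The splitting into vertical and horizontal directions is smooth on $M$, and parallel along $Z$ and $\bar Z$. It divides tensors into orthogonal blocks, each preserved by $\nabla_0$ and $\nabla_{\bar0}$. On a block write $N=N_0+N_1$, where $N_0$ counts the vertical slots and $N_1$ the horizontal ones. Define
$$H_\kappa(\psi)=\psi'+\Big(\frac dr-c\Big)\psi+\frac{\psi(\kappa-\psi)}P.$$

**Lemma 5.2.** *Let $T$ be a compactly supported smooth tensor of weight $j$ in one block, and put $\kappa=j+N_0P'+N_1u$. If $\psi(r)$ is smooth and $\psi(d)=0$, then*
$$\int|\nabla_{\bar0}T|^2\ge\int H_\kappa(\psi)|T|^2,\qquad\int|\nabla_0T|^2\ge\int H_{-\kappa}(\psi)|T|^2.$$

*Proof.* We have $\nabla_{Z-\bar Z}T=\kappa T$ and $Z+\bar Z=2P\partial_r$. So $\nabla_{\bar0}T=\sqrt P\,(\nabla_rT-\frac\kappa{2P}T)$, and
$$0\le\Big|\nabla_{\bar0}T+\frac\psi{\sqrt P}T\Big|^2=|\nabla_{\bar0}T|^2+\psi\,\partial_r|T|^2-\frac{\psi(\kappa-\psi)}P|T|^2.$$
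Integrate by parts against $r^de^{-cr}dr$. The boundary term vanishes because $\psi(d)=0$. For $\nabla_0$, the sign of $\kappa$ is reversed. ∎

For a constant $t$, equation (5.1) gives
$$rH_\kappa(tu)=t\big(d+1-r+\kappa-(1+t)u\big). \tag{5.9}$$

## 6. Three spectral estimates

The operator $L$ has nonnegative eigenvalues, so a Bochner argument cannot apply to it directly. The main idea is to apply $\bar\partial$ first, which removes these eigentensors, and to estimate $\Box$ on $(0,2)$-forms.

**Proposition 6.1.** *The following strict inequalities hold for nonzero sections in $H^1_f$.*

- *(a) $(\Box\xi,\xi)>\int|\xi|^2$ for $\Omega^{1,0}$-valued $(0,2)$-forms of weight $j\ge0$.*
- *(b) $(\Box\xi,\xi)>\frac c2\int|\xi|^2$ for $T^{1,0}$-valued $(0,2)$-forms of weight $-1$.*
- *(c) $(Lh,h)<0$ for symmetric tensors of type $(0,2)$ and weight $j\le-2$.*

*Proof.* In each case we bound the difference from below by $\int\epsilon(r)|\cdot|^2$, with $\epsilon>0$ for $r>d$. By radial cutoff and Fatou's lemma, it suffices to do this for compactly supported smooth sections.

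**(a)** With $a,a',a''$ horizontal, split $\xi$ into the blocks
$$A=(\xi_{0\bar0\bar a}),\qquad B=(\xi_{a\bar a'\bar a''}),\qquad C=(\xi_{a\bar a'\bar0}),\qquad D=(\xi_{0\bar a\bar a'}).$$
Norms count each antisymmetric pair of indices once. Let $\operatorname{tr}$ contract the first two slots. From (5.2),
$$\begin{aligned}\langle\mathcal K\xi,\xi\rangle={}&(P''+u')|A|^2+2u'\operatorname{Re}\langle A,\operatorname{tr}B\rangle-b\big(|\operatorname{tr}B|^2+2|B|^2\big)\\&+u'|C|^2-b\big(|\operatorname{tr}C|^2+|C|^2\big)+2u'|D|^2.\end{aligned}$$
We have $|\operatorname{tr}B|^2\le(d-1)|B|^2$ and $|\operatorname{tr}C|^2\le d|C|^2$. With (5.3), this gives
$$\begin{aligned}|\xi|^2+\langle\mathcal K\xi,\xi\rangle\ge{}&\big(cP'-(d-1)u'\big)|A|^2+(cu-u')|B|^2\\&-2\sqrt{d-1}\,u'|A||B|+cu|C|^2+|D|^2.\end{aligned} \tag{6.1}$$

Both $A$ and $B$ have $\kappa=j+u$. Since $j\ge0$, we have $H_\kappa(\psi)\ge H_u(\psi)$ whenever $\psi\ge0$. For any function $y(r)$,
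$$H_u(uy)=u'y+\frac ur\big(ry'+(d+1-cr)y-y^2\big).$$
For $B$ take $y=1+\mu$. By (5.4),
$$H_u\big(u(1+\mu)\big)=u'(1+\mu)-cu.$$
For $A$ take
$$y=V:=-\frac{r\mu'}\mu=d-1+\frac d\mu-\mu-cr\ge0.$$
Then $rV'=(d/\mu+\mu)V-cr$, and so
$$H_u(uV)=u'V+\frac{2u}r(1+\mu)V-cu\ge u'V-cu.$$

Add these two Hardy terms to (6.1), and use $cP'-cu=cru'$. By (5.6), $(\Box\xi,\xi)-\int|\xi|^2$ is at least the integral of
$$u'\Big[\Big(\frac d\mu-\mu\Big)|A|^2-2\sqrt{d-1}\,|A||B|+\mu|B|^2\Big]+cu|C|^2+|D|^2.$$
The quadratic form in brackets has determinant $1-\mu^2>0$, and $\mu>0$. So it is positive definite, which proves (a).

**(b)** Identify all three slots of $\xi$ with $T^{1,0}$, with the two form slots first. The operator $\mathcal K$ for $q=1$ vanishes on antisymmetric tensors. On symmetric tensors its eigenvalues are
$$-P''>0\ \ \text{(vertical)},\qquad-2u'\ \ \text{(mixed)},\qquad2b>0\ \ \text{(horizontal)}. \tag{6.2}$$
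Hence $\mathcal K$ for $q=2$ preserves $N_0$. It is nonnegative for $N_0=0$, and equals $-P''-u'$ for $N_0=2$. Since $u'\le1/r\le\frac12$ and $2-\frac c2>1$, the operator $2-\frac c2+\mathcal K$ is positive on these two blocks.

For $N_0=1$, put $x=(\xi_{0aa'})$ and $y=(\xi_{aa'0})$. In the full tensor norm, $|\xi|^2=2|x|^2+|y|^2$. By (6.2),
$$\langle\mathcal K\xi,\xi\rangle\ge-2u'\sum|\xi_{0aa'}+\xi_{a'a0}|^2\ge-2u'(|x|+|y|)^2\ge-3u'|\xi|^2.$$
On this block $\kappa=-1+\sigma+3u$. Apply Lemma 5.2 with $\psi=u$. By (5.9),
$$r\big(H_\kappa(u)+2-\tfrac c2-3u'\big)=\big(1-\tfrac c2\big)r+d+u-2\sigma.$$
This is positive because $c<2$, $\sigma\le1$ and $d\ge2$. Now (5.6) gives (b).

**(c)** By (5.5)–(5.7),
$$-\tfrac12L=\nabla'^*\nabla'+\tfrac{c|j|}2-1+\mathcal K.$$
By (6.2), the zeroth-order part is positive except possibly on the mixed block. There $-\kappa=|j|-\sigma-2u$. Apply the second inequality of Lemma 5.2 with $\psi=u/2$. By (5.9),
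$$r\big(H_{-\kappa}(\tfrac u2)+\tfrac{c|j|}2-1-2u'\big)\ge\big(c-\tfrac32\big)r+\tfrac{d+3}2-\tfrac52\sigma-\tfrac74u.$$
This is positive because $c>\frac32$, $\sigma+u\le1$ and $d\ge2$. ∎

## 7. Proof of Theorem 2

**Lemma 7.1.** *Let $\xi\in H^1_f$ be a $(0,1)$-form of fixed weight with $\Box\xi=0$. If $\xi$ is $T^{1,0}$-valued, then $\xi=0$. If it is $\Omega^{1,0}$-valued, then it is a multiple of $Rc$.*

*Proof.* We have $\bar\partial\xi=0$ and $\bar\partial^*\xi=0$. We first show that $\xi=0$ if $\xi=\bar\partial Y$ for some smooth $Y$, with no growth assumption.

By averaging, we may assume that $Y$ has the same weight as $\xi$. The formula for $\nabla_{\bar0}$ in the proof of Lemma 5.2 gives $P|\nabla_rY|\le\sqrt P|\xi|+C|Y|$. By (5.1),
$$(Pr^de^{-cr})'=(d+1-r)r^de^{-cr}.$$
So for a nonincreasing cutoff $0\le\chi(r)\le1$,
$$\int\chi^2(r-d-1)|Y|^2=\int P\,\partial_r(\chi^2|Y|^2)\le\int\chi^2\big(2\sqrt P|\xi||Y|+2C|Y|^2\big).$$
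Since $P\le r$, this gives $\int\chi^2(\frac r2-C')|Y|^2\le2\int|\xi|^2$. Hence $Y\in L^2_f$. By completeness, $\int|\xi|^2=(\bar\partial^*\xi,Y)=0$.

Thus the harmonic forms of each weight inject into Dolbeault cohomology. For the projection $\pi:M=\mathcal O(-1)\to\mathbb P^d$ there are exact sequences
$$0\to\pi^*\mathcal O(-1)\to T_M\to\pi^*T_{\mathbb P^d}\to0,\qquad0\to\pi^*\Omega^1_{\mathbb P^d}\to\Omega^1_M\to\pi^*\mathcal O(1)\to0.$$
Expanding in powers of the fibre coordinate shows that the weight spaces of $H^1(M,\pi^*\mathcal F)$ are the groups $H^1(\mathbb P^d,\mathcal F(l))$ with $l\ge0$. By Bott's formula, these vanish for the four bundles above, except for $H^1(\mathbb P^d,\Omega^1)=\mathbb C$.

So there is no nonzero harmonic form with values in $T^{1,0}$. Those with values in $\Omega^{1,0}$ span at most a line, which contains $Rc$ by (5.7) and (5.8). ∎

**Proof of (1).** Let $Lh=\Lambda h$ with $\Lambda\ge0$. The eigenspace is finite-dimensional, and it splits by type and by weight.

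*Type $(0,2)$.* By (5.7), $\Box h=\lambda h$ with $2\lambda=-\Lambda-cj$. Since $\Box\ge0$, we have $j\le0$. Proposition 6.1(c) excludes $j\le-2$. If $\lambda=0$, then $h=0$ by Lemma 7.1.

This leaves $j=-1$ and $0<\lambda\le c/2$. The form $\bar\partial h$ has the same weight and satisfies the same eigenvalue equation. So it vanishes by Proposition 6.1(b). Hence $h=\bar\partial Y$, where $Y=\lambda^{-1}\bar\partial^*h$ satisfies $(\Delta_f+1)Y=\Lambda Y$.

By (5.8), $\mathcal L_Yg$ lies in the $\Lambda$-eigenspace. Its $(0,2)$-part is $2h$, and its $(2,0)$-part is zero. Type $(2,0)$ is handled by conjugation. So, modulo Lie derivatives, only type $(1,1)$ remains.

*Type $(1,1)$.* After conjugation we may assume $j\ge0$. Now $\Box h=\lambda h$ with $2\lambda=2-\Lambda-cj\le2$. By Proposition 6.1(a), $\bar\partial h=0$. If $\lambda=0$, then $h$ is a multiple of $Rc$ by Lemma 7.1.

Otherwise $h=\bar\partial\alpha$, where the $(1,0)$-form $\alpha=\lambda^{-1}\bar\partial^*h$ satisfies $\Box\alpha=\lambda\alpha$ and $(\Delta_f+1)\alpha=\Lambda\alpha$. Note that $h$ is the $(1,1)$-part of $\mathcal L_{\alpha^\sharp}g$. There are two cases.

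- Suppose $\lambda=1$. Then $j=0$, and (5.5) gives $\nabla'\alpha=0$. So $h=\mathcal L_{\alpha^\sharp}g$.
- Suppose $0<\lambda<1$. By (5.8), the function $\phi=\operatorname{div}_f\alpha$ satisfies $\Box\phi=\lambda\phi$. Since $\Box\ge1$ on scalar $(0,1)$-forms by (5.6), we get $\bar\partial\phi=0$, and hence $\phi=0$. Integration by parts then gives
$$\tfrac12\int|\mathcal L_{\alpha^\sharp}g|^2=\int\big(|\nabla\alpha|^2+|\operatorname{div}_f\alpha|^2-|\alpha|^2\big)=-\Lambda\int|\alpha|^2\le0.$$
So $h=0$.

This proves (1). All the Lie derivatives that occur are along $H^1_f$ vector fields, so they are orthogonal to $\ker\operatorname{div}_f$.

**Proof of (2).** By (5.8), $\operatorname{div}_f$ and its adjoint intertwine $L$ with $\Delta_f+1$. So each eigenspace of $L$ is the orthogonal sum of its divergence-free part and a space of Lie derivatives along eigenfields. By (1) and discreteness of the spectrum, $L\le-\delta'$ on $\ker\operatorname{div}_f\cap Rc^\perp$ for some $\delta'>0$.

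Return to the normalization of §1. The symmetric operator $\hat N$ annihilates Lie derivatives [MR; CZ2, Lemma 2.3] and $Rc$ [CZ1, Lemma 3.3]. The proofs use only local identities and integrations by parts, which are valid for the eigentensors here. On $\ker\operatorname{div}_f\cap Rc^\perp$ we have $\hat N=\frac12L$. Hence every finite sum $h$ of eigentensors satisfies
$$Q(h)=\tfrac12\int\langle Lh_0,h_0\rangle dm\le-\delta\|h_0\|^2_{L^2_f}.$$
By (2.2), $Q$ is continuous on $H^1_f$. So (2) follows by density.

**Proof of (3).** By (5.3) and Lemma 5.1, $Rc$ is nondegenerate, so $k=0$. Theorem 1 and (2) now give (3).

Finally, $|Rc|$ and $R$ are both comparable to $\rho$, hence to $(1+\operatorname{dist})^{-2}$. This identifies $\|h\|$ with the scale-invariant $C^2$ norm, as stated in §1. ∎
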